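\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{THEOREM}{Theorem}
\renewcommand\theTHEOREM{\Alph{THEOREM}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\Heck}{Hecke}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\supp}{supp}
\newcommand\detrg{\det R\Gamma}
\newcommand\oJ{{\overline J}}
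\newcommand\oP{{\overline P}}
\newcommand\oPic{\overline{\Pic}}
\newcommand\FF{\mathfrak{F}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
\newcommand\EXT{\mathcal{E}xt}
\newcommand\Q{\mathbb{Q}}
\newcommand\gm{\mathbb{G}_m}
\newcommand\kkk{{\Bbbk}}

\begin{document}
\title[Autoduality and semistable sheaves]{Autoduality and semistable sheaves on compactified Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\oJ$ be the compactified Jacobian of an integral projective curve of genus $g$ with planar singularities, polarized by the theta divisor. Arinkin's Poincar\'e sheaf identifies $\oJ$ with one connected component of the moduli space of rank one torsion-free sheaves on $\oJ$. We prove that this is the only component with Hilbert polynomial $n^g$. More generally, every slope semistable sheaf with Hilbert polynomial $rn^g$ is the Fourier-Mukai transform of a sheaf of length $r$. The proof rests on a Bogomolov inequality for $\oJ$. We also show that the autoduality map of a reducible curve need not be surjective, which answers a question of Melo, Rapagnetta, and Viviani.
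\end{abstract}

\maketitle

\section*{Introduction}
The autoduality of the Jacobian $J$ of a smooth projective curve can be expressed in numerical terms. A rank one torsion-free sheaf on $J$ with the Hilbert polynomial of $O_J$ is a topologically trivial line bundle, and such bundles are parametrized by $J$. In higher rank, a semistable sheaf with the Hilbert polynomial of $O_J^{\oplus r}$ is an iterated extension of these line bundles (\cite[Theorem~2]{Simpson}). It is therefore the Fourier-Mukai transform of a sheaf of length $r$ (\cite{Mukai}).

Now let $C$ be an integral projective curve with planar singularities over an algebraically closed field of characteristic zero, and let $\oJ$ be its compactified Jacobian. D.~Arinkin (\cite{Ar2}) constructed a Poincar\'e sheaf $\oP$ on $\oJ\times\oJ$ and proved that it defines an auto-equivalence $\FF$ of the derived category of $\oJ$. He deduced that $\oJ$ is a connected component of the moduli space of rank one torsion-free sheaves on $\oJ$. This describes the sheaves that can be deformed to $O_\oJ$. It leaves open whether there are other sheaves with the same numerical invariants, and what happens in higher rank.

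In this paper, we determine the entire moduli space, in every rank. We show that the semistable sheaves on $\oJ$ with the Hilbert polynomial of $O_\oJ^{\oplus r}$ are exactly the transforms of sheaves of length $r$. The main step is an inequality of Bogomolov type, together with a description of the sheaves for which it is an equality.

The classical arguments do not apply here. If $C$ is singular, $\oJ$ is not normal, and the sheaves in question need not be locally free even in codimension one. We use Hecke correspondences instead. Hecke transforms of a semistable sheaf satisfy a simple slope inequality. On the other hand, a suitable positive combination of them acts on Hilbert polynomials by the operator $gn-n^2\frac{d}{dn}$, up to an additive constant. These two facts give the Bogomolov inequality. In the case of equality, a stable sheaf behaves as a Hecke eigensheaf in codimension one, and this suffices to identify it with a fiber of $\oP$.

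\begin{remarks*}
(1) For singular plane cubics, the description of semistable sheaves of degree zero is known; see \cite{FMW,BK}.

(2) For curves with nodes and cusps, E.~Esteves and S.~Kleiman (\cite{EK}) identified $\oJ$ with the closure of $\Pic^0(\oJ)$. Numerically trivial \emph{line bundles} on $\oJ$ are known to lie in $\Pic^0(\oJ)$ (\cite[Proposition~12]{Ar1}, \cite[Theorem~D]{MRV1}).

(3) The equivalence $\FF$ has been extended to reduced curves by M.~Melo, A.~Rapagnetta, and F.~Viviani (\cite{MRV2}), and to stacks of rank two Higgs bundles with reduced spectral curve by Y.~Toda (\cite{Toda}). The autoduality theorem of \cite{MRV2} again concerns only the connected component of the trivial bundle.
\end{remarks*}

\section{Main results}

\subsection{Summary of main results}
We work over an algebraically closed field $\kkk$ of characteristic zero. Throughout, $C$ is an integral projective curve of arithmetic genus $g\ge1$ with planar singularities, $C^{sm}$ is its smooth locus, and $p_0\in C^{sm}$ is a fixed point. The compactified Jacobian $\oJ$ parametrizes rank one torsion-free sheaves of degree zero on $C$, and $J\subset\oJ$ is the locus of line bundles. The scheme $\oJ$ is an integral projective local complete intersection of dimension $g$ (\cite{AIK}), and its dualizing sheaf is trivial (\cite[Corollary~9]{Ar1}).

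Let $\cF$ be the universal sheaf on $C\times\oJ$, trivialized along $\{p_0\}\times\oJ$. The theta line bundle
\[\Theta:=\detrg(C,\cF)^{-1}\]
is ample (see \cite{Esteves}), and smoothing $C$ shows that $\chi(\Theta^n)=n^g$. For a coherent sheaf $M$ on $\oJ$, or a bounded complex of such sheaves, write
\[\chi_M(n):=\chi(M\otimes\Theta^n)=b_0n^g+b_1n^{g-1}+b_2n^{g-2}+\cdots.\]
Thus $b_0=\rk M$. If $g=1$, we set $b_2=0$.

We use the following results of \cite[Theorems~A, B, C]{Ar2}. The Poincar\'e sheaf $\oP$ on $\oJ\times\oJ$ is flat over both factors. Its restrictions $\oP_F:=\oP|_{\oJ\times\{F\}}$ are maximal Cohen-Macaulay sheaves of rank one, and $\oP_{O_C}=O_\oJ$. The functor
\[\FF(N):=Rp_{1,*}(p_2^*N\otimes\oP)\]
is an auto-equivalence of the bounded derived category of $\oJ$. Finally, the morphism $\rho:F\mapsto\oP_F$ identifies $\oJ$ with a connected component of the moduli space $\Pic(\oJ)^=$ of rank one torsion-free sheaves on $\oJ$.

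By a \emph{(semi)stable} sheaf we mean a slope (semi)stable torsion-free sheaf. Two coherent sheaves $M$ and $M'$ are \emph{numerically equivalent} if $\chi(M\otimes V)=\chi(M'\otimes V)$ for every vector bundle $V$.

\begin{THEOREM}\label{th:moduli}
Let $H$ be any ample line bundle on $\oJ$, and let $r\ge1$. The following conditions on a coherent sheaf $M$ on $\oJ$ are equivalent:
\begin{enumerate}
\item\label{A1} $M\simeq\FF(N)$ for a sheaf $N$ of length $r$;
\item\label{A2} $M$ is semistable with respect to $\Theta$, and $\chi_M(n)=rn^g$;
\item\label{A3} $M$ is semistable with respect to $H$ and numerically equivalent to $O_\oJ^{\oplus r}$.
\end{enumerate}
Moreover, $\FF$ gives an isomorphism from the moduli stack of length $r$ sheaves on $\oJ$ to the moduli stack of sheaves satisfying these conditions.
\end{THEOREM}

In particular, such sheaves are Cohen-Macaulay and Gieseker semistable, and their $S$-equivalence classes correspond to the points of $\Sym^r\oJ$. In rank one, semistability is automatic, and we obtain the following strong form of autoduality.

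\begin{corollary}
The morphism $\rho$ is an isomorphism between $\oJ$ and the moduli space of all rank one torsion-free sheaves on $\oJ$ with Hilbert polynomial $n^g$. \qed
\end{corollary}

The implication \eqref{A2}$\Rightarrow$\eqref{A1} comes from a statement that involves only three coefficients of the Hilbert polynomial.

\begin{THEOREM}\label{th:BG}
Let $M$ be a sheaf on $\oJ$ that is semistable with respect to $\Theta$.
\begin{enumerate}
\item\label{B1} $2b_0b_2\le b_1^2$. In particular, $b_2\le0$ if $b_1=0$.
\item\label{B2} $b_1=b_2=0$ if and only if $M^{\vee\vee}\simeq\FF(N)$ for a sheaf $N$ of finite length and $M^{\vee\vee}/M$ is supported in codimension at least three.
\end{enumerate}
\end{THEOREM}

\begin{remarks*}
(1) For smooth $C$, the classical Bogomolov inequality gives $2g\,b_0b_2\le(g-1)b_1^2$. Twisting by powers of $\Theta$, we see that this optimal bound holds on $\oJ$ whenever $b_1/(gb_0)$ is an integer, with no correction term from the singularities. For Bogomolov type inequalities on general singular schemes, see \cite{LM}.

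(2) We do not know whether the optimal bound holds for non-integral values of $b_1/(gb_0)$. We also leave open whether, for arbitrary $H$, numerical equivalence in Theorem~\ref{th:moduli}\eqref{A3} can be weakened to equality of Hilbert polynomials.
\end{remarks*}

Our last result shows that integrality of the curve matters already in rank one. For a reduced projective scheme $Z$, consider the algebraic space of simple torsion-free sheaves on $Z$ that have rank one on every component. Let $\oPic^0(Z)$ be the connected component of $O_Z$. Suppose $X$ is a fine compactified Jacobian of degree zero of a connected reduced curve $Y$ with planar singularities. By \cite[Theorem~B]{MRV2}, the Poincar\'e sheaf gives an open embedding $\rho:\oPic^0(Y)\hookrightarrow\oPic^0(X)$. It is asked there whether $\rho$ is always an isomorphism.

\begin{THEOREM}\label{th:reducible}
Let $Y$ be the union of two smooth rational curves meeting transversally at three points, and let $X$ be its fine compactified Jacobian for the polarization $(-\frac12,-\frac12)$. Then $\rho:\oPic^0(Y)\to\oPic^0(X)$ is not surjective. In fact, its image does not contain the closure of $\Pic^0(X)$.
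\end{THEOREM}

\subsection{Organization}
We collect facts about semistable sheaves in Section~\ref{sc:ss} and about Hilbert schemes in Section~\ref{sc:Hilb}. In Section~\ref{sc:Hecke}, we define the Hecke transforms, state their two main properties, and deduce Theorem~\ref{th:BG}\eqref{B1}. These properties are proved in Sections~\ref{sc:amplitude} and~\ref{sc:numerical}.

Section~\ref{sc:eigen} treats the case of equality, and Section~\ref{sc:auto} finishes the proofs of Theorems~\ref{th:moduli} and~\ref{th:BG}. Theorem~\ref{th:reducible} is proved in Section~\ref{sc:reducible}.

\section{Semistable sheaves}\label{sc:ss}
Since $\oJ$ need not be normal, we spell out the standard facts that we use. An open subset is called \emph{big} if its complement has codimension at least two.

\subsection{Reflexive sheaves}
\begin{lemma}\label{lm:refl}
Let $M$ be a torsion-free sheaf on $\oJ$, and let $f:Z\to\oJ$ be a morphism of finite type.
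\begin{enumerate}
\item\label{refl1} The sheaves $M^{\vee\vee}/M$ and $\EXT^k(M,O)$, $k>0$, are supported in codimension at least two. If $M$ is reflexive, the latter are supported in codimension at least three.
\item\label{refl2} If $M$ is reflexive and $f$ has Tor-dimension at most one, then $Lf^*M=f^*M$, and this sheaf locally embeds into a vector bundle.
\item\label{refl3} Suppose $M$ is reflexive, $f$ is flat, and $Z$ is Cohen-Macaulay. Then a morphism from a coherent sheaf to $f^*M$ that is defined on a big open subset extends uniquely to $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
A torsion-free (resp.\ reflexive) sheaf is maximal Cohen-Macaulay at points of codimension at most one (resp.\ two). Since $\oJ$ is Gorenstein, this gives \eqref{refl1}. A reflexive sheaf fits into an exact sequence
\[0\to M\to V_0\to V_1\to Q\to0\]
with vector bundles $V_0$ and $V_1$. Then $L_kf^*M=L_{k+2}f^*Q$ for $k>0$, and the kernel of $f^*M\to f^*V_0$ is $L_2f^*Q$. This proves \eqref{refl2}. In the situation of \eqref{refl3}, $f^*M=\ker(f^*V_0\to f^*V_1)$, so its sections extend across codimension two.
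\end{proof}

\subsection{Stability}
Fix an ample line bundle $H$ on $\oJ$, and define the degree by
\[\chi(M\otimes H^n)=\rk(M)\chi(H^n)+\deg(M)n^{g-1}+\text{lower terms}.\]
For $H=\Theta$, we have $\deg M=b_1$. The degree of a torsion sheaf is non-negative, and it vanishes exactly when the support has codimension at least two. Stability is defined using the slope $\deg M/\rk M$. Translations by the connected group $J$ preserve Hilbert polynomials, and hence stability.

A semistable sheaf has a Jordan-H\"older filtration, whose factors are stable of the same slope. The reflexive hulls of the factors are also stable. A non-zero morphism between stable sheaves of equal slope is injective, and its cokernel is torsion of degree zero. It therefore induces an isomorphism of reflexive hulls. In particular, $\End(M)=\kkk$ if $M$ is stable.

\begin{lemma}\label{lm:sub}
Let $M$ be a stable reflexive sheaf of degree zero, and let $W$ be a finite-dimensional vector space. Any subsheaf $N\subset W\otimes M$ of degree zero coincides on a big open subset with $W'\otimes M$ for a subspace $W'\subset W$.
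\end{lemma}
\begin{proof}
Choose a minimal $W'$ with $N\subset W'\otimes M$. The quotient $Q=(W'\otimes M)/N$ has degree zero, so it suffices to show that it is torsion. If it is not, then, since $W'\otimes M$ is semistable, $Q$ has a stable quotient of degree zero. The reflexive hull of this quotient receives a non-zero map from $M$, so it is isomorphic to $M$. We obtain a non-zero map $W'\otimes M\to M$ that kills $N$. It is given by a linear form on $W'$, which contradicts minimality.
\end{proof}

\subsection{Families over a curve}
For $\mu\in\Q$, set $\deg_\mu:=\deg-\mu\rk$. The next lemma is an elementary analogue of the Positivity Lemma of A.~Bayer and E.~Macr\`{\i} (\cite{BM}).

\begin{lemma}\label{lm:positivity}
Let $\Gamma$ be an integral projective curve, and let $\cH$ be a torsion-free sheaf on $\Gamma\times\oJ$. Suppose that $\cH_t:=\cH|_{\{t\}\times\oJ}$ is semistable of slope $\mu$ for general $t\in\Gamma$. Then
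\[\deg_\mu(Rp_{2,*}\cH)\le0.\]
If equality holds, all the sheaves $\cH_t$ are quotients of a single semistable sheaf of slope $\mu$.
\end{lemma}
\begin{proof}
Twisting $\cH$ by $O_\Gamma(t)$ for general $t$ adds $[\cH_t]$ to the class of $Rp_{2,*}\cH$, and so does not change $\deg_\mu$. We may therefore assume that $Rp_{2,*}\cH$ is a sheaf $N$ and that $p_2^*N\to\cH$ is surjective. Then $N$ surjects onto every $\cH_t$.

A local section of $N$ whose image in $\cH_t$ vanishes for infinitely many $t$ is zero, because $\cH$ is torsion-free. For general $t$, the kernel of $N\to\cH_t$ is saturated. Hence $N$ embeds into a finite direct sum of semistable sheaves $\cH_t$. Both claims follow.
\end{proof}

\section{Punctual Hilbert schemes}\label{sc:Hilb}

\subsection{Abel maps}
Let $\Hilb^n$ be the Hilbert scheme of length $n$ subschemes $D\subset C$. It is an irreducible local complete intersection of dimension $n$ (\cite{AIK}). A finite scheme is \emph{curvilinear} if it embeds into $\mathbb A^1$. The curvilinear subschemes form a big open subset $\Hilb^n_{cl}\subset\Hilb^n$ (\cite[Section~4.1]{Ar2}). Consider the Abel map
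\[\beta:\Hilb^n\to\oJ:D\mapsto\cI_D(np_0).\]
For $n\gg0$, it is a projective bundle whose fiber over $F$ is the projectivization of $\Hom(F,O(np_0))$.

Denote by $\oJ'\subset\oJ$ the union of the sets $\beta(\Hilb^n_{cl})$. These sets increase with $n$, because we can add $p_0$ to $D$. Therefore, $\oJ'$ is a big open subset. It contains $J$.

\begin{lemma}[{\cite[Corollary~2.6]{EGK}}]\label{lm:Abel}
For every $n\ge0$, the morphism $J\times\Hilb^n\to\oJ:(L,D)\mapsto L\otimes\beta(D)$ is smooth.
\end{lemma}
\begin{proof}
We recall the argument, since we shall also apply it to a reducible curve. Let $F=L\otimes\cI_D$ be a family over an Artinian local ring, with $L$ invertible, and let $F'$ be a flat lifting of $F$ to a small extension. Trivialize $L$ on an affine neighborhood of $D$. There, the embedding $F\to O$ lifts to $F'\to O$, because $\EXT^1(-,O)$ vanishes for torsion-free sheaves on a Gorenstein curve. The cokernel is flat and defines a lifting $D'$ of $D$. Gluing $O$ near $D$ to $F'$ away from $D$, we obtain a lifting $L'$ of $L$ with $F'=L'\otimes\cI_{D'}$.
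\end{proof}

\subsection{Flags and the Poincar\'e sheaf}
Let $\Flag^n$ be the scheme of flags
\[\emptyset=D_0\subset D_1\subset\dots\subset D_n\subset C\]
with $\length D_k=k$ and $D_n$ curvilinear. We have morphisms
\[\psi:\Flag^n\to\Hilb^n_{cl},\qquad\sigma:\Flag^n\to C^n,\]
which record $D_n$ and the supports of the quotients $\cI_{D_{k-1}}/\cI_{D_k}$. The map $\psi$ is finite and flat, and $S_n$ acts on $\Flag^n$ compatibly with $\psi$ and $\sigma$ (\cite[Section~3.2]{Ar2}). In particular, $\Flag^n$ is Cohen-Macaulay. The sheaf of anti-invariants $\lambda:=(\psi_*O)^{sign}$ is a line bundle.

Let $\Delta\subset\Hilb^n$ be the divisor of subschemes containing $p_0$. It is the Cartier divisor defined by the norm of the canonical section of $O(p_0)$. For $n\gg0$, it meets each fiber of $\beta$ in a hyperplane.

\begin{lemma}\label{lm:formula}
Let $n\gg0$, $F\in\oJ$, and $G=F^\vee(kp_0)$. On $\Hilb^n_{cl}$, we have
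\[(\psi_*\sigma^*G^{\boxtimes n})^{sign}\simeq\beta^*\oP_F\otimes O(k\Delta)\otimes\lambda.\]
\end{lemma}
\begin{proof}
For $k=0$, this is the construction of $\oP$ in \cite[Sections~4.1, 4.2, 4.4]{Ar2}. The Abel map used there is $\nu\circ\beta$ for the involution $\nu:F\mapsto F^\vee$ of $\oJ$, and $\nu^*\oP_{F^\vee}=\oP_F$ (\cite[Section~6.2]{Ar2}). The twisting line bundle of that construction is identified with $\lambda$ by taking $F=O_C$. The general case follows from the equivariant isomorphism $\sigma^*O(p_0)^{\boxtimes n}\simeq\psi^*O(\Delta)$.
\end{proof}

\subsection{Nested ideals}
\begin{lemma}\label{lm:nested}
Fix $m,j\ge0$. The pairs of ideals $I\supset I'\supset tI$ in $\kkk[[x,t]]$ of colengths $m$ and $m+j$ form a variety of dimension at most $m$.
\end{lemma}
\begin{proof}
Set $t=u^2$. The pair is determined by the ideal $I'\oplus uI\subset\kkk[[x,u]]$. This ideal is invariant under the involution $u\mapsto-u$, and the odd part of its quotient ring has dimension $m$. Let $Z$ be the part of the fixed locus of the involution in $\Hilb^{2m+j}(\mathbb A^2)$ where the odd part has dimension $m$. It is smooth. We must bound the dimension of the projective subset $Z_0\subset Z$ of schemes supported at the origin.

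Let $\gm$ act with weights $\mathrm{wt}(u)\gg\mathrm{wt}(x)>0$. The fixed points are the monomial ideals. Draw their Young diagrams with rows in the direction of $u$. By \cite{ES}, a box with arm $a$ and leg $l$ contributes the characters $u^ax^{-l-1}$ and $u^{-a-1}x^l$ to the tangent space of the Hilbert scheme. The characters that are invariant under the involution and have positive weight are those of the first kind with $a$ even and positive. A row of length $s$ contributes $\lfloor(s-1)/2\rfloor$ of them, and it contributes $\lfloor s/2\rfloor$ to $m$. The corresponding Bia{\l}ynicki-Birula cells of $Z$ therefore have dimension at most $m$. They cover $Z_0$, since $Z_0$ is projective and $\gm$-invariant.
\end{proof}

\begin{remark*}
The lemma plays the role of the dimension formula for affine Springer fibers (\cite{KL}). The substitution $t=u^2$ is the usual passage from parabolic to equivariant sheaves (\cite{Biswas}).
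\end{remark*}

\section{Hecke correspondences}\label{sc:Hecke}

\subsection{Construction}
For a singular point $p\in C$, let $e_p$ be its multiplicity, and set $e:=\sum e_p$. Fix a line bundle $A$ on $C$ of degree $d\ge2g+e+1$. It is very ample, and every subscheme of length at most $e$ imposes independent conditions on $|A|$.

Let $B\subset|A|$ be the set of divisors $E$ whose length at each singular point $p$ is either $0$ or $e_p$. The complement of $B$ is a finite union of linear subspaces of codimension two, one for each line in a tangent cone at a singular point. If $E\in B$ passes through a singular point $p$, we can write $\widehat O_{C,p}$ as a quotient of $\kkk[[x,t]]$ so that $t$ is an equation of $E$. In particular, every $E\in B$ is curvilinear. A general $E$ is reduced, and a reduced $E$ lies in $C^{sm}$.

For $1\le i\le d-1$, let $\Heck^i$ be the moduli space of collections $(E,F_1,F_2,f)$, where $E\in B$, $F_1,F_2\in\oJ$, and
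\[f:F_2(-ip_0)\hookrightarrow F_1\]
is an embedding, taken up to scaling, whose cokernel is killed by $\cI_E$. The cokernel has length $i$. Denote the projections by
\[q:\Heck^i\to B,\qquad\phi_1,\phi_2:\Heck^i\to\oJ.\]

The fiber of $(q,\phi_1)$ parametrizes length $i$ quotient modules of $F_1|_E$. The fiber of $(q,\phi_2)$ parametrizes length $i$ submodules of $F_2(E-ip_0)|_E$. This gives two closed embeddings of $\Heck^i$ into Grassmann bundles of relative dimension $i(d-i)$ over $B\times\oJ$. Locally on $B$, the algebra $O_E$ is generated by one element $x$, and a subspace is a submodule if and only if $x$ preserves it. Hence, in either embedding, $\Heck^i$ is locally the zero scheme of the vertical vector field induced by $x$. This amounts to $i(d-i)$ equations.

Over reduced divisors, $(q,\phi_1)$ is finite and \'etale. Its fiber consists of the sheaves $F_2=F_1(ip_0-D)$ for all $D\subset E$ of length $i$.

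\begin{lemma}\label{lm:lci}
In either embedding, the equations of $\Heck^i$ form a regular sequence. The map $q$ is flat. The scheme $\Heck^i$ is reduced, and each of its components is dominant and generically finite over $B\times\oJ$ via $(q,\phi_1)$.
\end{lemma}
\begin{proof}
Let us show that $\dim q^{-1}(E)\le g$. The base change of $\phi_1:q^{-1}(E)\to\oJ$ along $\beta$ parametrizes pairs $D\subset D'$ of lengths $n$ and $n+i$ with $\cI_E\cI_D\subset\cI_{D'}$. Fix the lengths of $D$ and $D'$ at the points of $E$. Away from $E$, we have $D=D'$, and the number of parameters is at most the length of this part of $D$. By Lemma~\ref{lm:nested}, the same bound holds at each point of $E$. The base change thus has dimension at most $n$, while $\beta$ has relative dimension $n-g$ for $n\gg0$.

The Grassmann bundles are Cohen-Macaulay, so the equations form regular sequences, and $\Heck^i$ is Cohen-Macaulay of pure dimension $\dim B+g$. Since $B$ is smooth, $q$ is flat. The remaining claims can now be checked over reduced divisors.
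\end{proof}

\subsection{Hecke transforms}
Let $\ell\subset|A|$ be a general line. It lies in $B$ and defines a finite flat map $\pi:C\to\ell$ of degree $d$. The fiber of $\pi$ through $p_0$ is reduced. Set $\Heck^i_\ell:=q^{-1}(\ell)$, and keep the notation $q,\phi_1,\phi_2$ for the restricted maps. As $q$ is flat, $\Heck^i_\ell$ is still locally cut out by regular sequences. In particular, $\phi_2$ has finite Tor-dimension. For a coherent sheaf $M$ on $\oJ$, set
\begin{align*}
T_i(M)&:=R(q,\phi_1)_*L\phi_2^*M\in D^b_{coh}(\ell\times\oJ),\\
h_i(M)&:=Rp_{2,*}T_i(M)\in D^b_{coh}(\oJ).
\end{align*}
For any line bundle $H$, the projection formula gives
\begin{equation}\label{eq:adj}
\chi(h_i(M)\otimes H^n)=\chi(M\otimes^LR\phi_{2,*}\phi_1^*H^n),
\end{equation}
and the complex $R\phi_{2,*}\phi_1^*H^n$ is perfect.

The two main properties of these transforms are as follows.

\begin{proposition}\label{pp:amplitude}
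Let $M$ be reflexive, and let $\ell$ be sufficiently general (depending on $M$). Then the support of $H^1(T_i(M))$ has dimension at most $g-1$. The sheaves $H^k(T_i(M))$ for $k\ne0,1$ and the torsion subsheaf of $H^0(T_i(M))$ have support of dimension at most $g-2$.
\end{proposition}

\begin{proposition}\label{pp:numerical}
Set $w_i:=\int_0^1u^{i-1}(1-u)^{d-i-1}du>0$. There is a constant $c$ such that for every coherent sheaf $M$,
\[\sum_{i=1}^{d-1}w_i\,\chi_{h_i(M)}(n)=(gn+c)\chi_M(n)-n^2\chi_M'(n).\]
\end{proposition}

\begin{remark*}
For smooth $C$, the operator $gn-n^2\frac d{dn}$ corresponds to convolution with the curve. It belongs to the familiar action of $\mathfrak{sl}_2$ on the cohomology of $J$ (see, for instance, \cite{Pol}). For singular $C$, the formula for a single $h_i$ involves higher Chern classes of $\cF$. The weights $w_i$ are chosen to cancel them.
\end{remark*}

The proofs occupy Sections~\ref{sc:amplitude} and~\ref{sc:numerical}. We first derive the inequality.

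\begin{corollary}\label{co:ineq}
Let $M$ be reflexive and semistable of slope $\mu$ with respect to an ample $H$. For general $\ell$, let $\cH$ be the quotient of $H^0(T_i(M))$ by its torsion. Then
\[\deg_\mu h_i(M)\le\deg_\mu(Rp_{2,*}\cH)\le0.\]
\end{corollary}
\begin{proof}
Sheaves of dimension at most $g-2$ contribute to neither rank nor degree. By Proposition~\ref{pp:amplitude}, $p_{2,*}H^1(T_i(M))$ is a torsion sheaf, and $R^1p_{2,*}H^1(T_i(M))$ has dimension at most $g-2$. This gives the first inequality. For reduced $E$, the sheaf $\cH_E$ is a direct sum of translates of $M$, so the second follows from Lemma~\ref{lm:positivity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:BG}\eqref{B1}]
Passing to $M^{\vee\vee}$ preserves $b_0$, $b_1$, and semistability, and it does not decrease $b_2$. So we may assume that $M$ is reflexive. The right-hand side of Proposition~\ref{pp:numerical} equals
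\[c\,\chi_M(n)+b_1n^g+2b_2n^{g-1}+\cdots.\]
With $H=\Theta$ and $\mu=b_1/b_0$, we get
\begin{equation}\label{eq:BG}
\sum_{i=1}^{d-1}w_i\deg_\mu h_i(M)=2b_2-\frac{b_1^2}{b_0}.
\end{equation}
Every term on the left is non-positive by Corollary~\ref{co:ineq}.
\end{proof}

\subsection{Elementary modifications}\label{sc:elementary}
The scheme $\Heck:=\Heck^1_\ell$ parametrizes all embeddings $F_2(-p_0)\hookrightarrow F_1$ up to scaling; it appears in \cite[Section~6.4]{Ar2}. The support of the cokernel defines a map $\gamma:\Heck\to C$, and $q=\pi\circ\gamma$. In particular, $\Heck$ and $h_1$ do not depend on $\ell$.

The map $(\gamma,\phi_1):\Heck\to C\times\oJ$ is an isomorphism over $C^{sm}\times\oJ$ and over $C\times J$. On these open sets, $\phi_2$ is given by
\[(c,F)\mapsto t_c(F):=F(p_0-c)\qquad\text{and}\qquad a:(c,L)\mapsto L\otimes\cI_c(p_0),\]
respectively. By Lemma~\ref{lm:Abel}, $a:C\times J\to\oJ$ is smooth.

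\begin{lemma}\label{lm:flat}
The maps $\phi_1,\phi_2:\Heck\to\oJ$ are flat of relative dimension one over $\oJ'$. The set $\phi_1^{-1}(\oJ')-\phi_2^{-1}(\oJ')$ has dimension at most $g-1$.
\end{lemma}
\begin{proof}
For each of the two maps, $\Heck$ is locally cut out by $d-1$ equations in a smooth $\oJ$-scheme of relative dimension $d$. Hence the map is flat wherever its fibers have dimension one. The fibers over $F$ are $\mathbb P(F)$ and $\mathbb P(F^\vee)$. If $D$ is curvilinear, then $\cI_D$ is locally generated by two elements. So is $\cI_D^\vee$, because $\cI_D^\vee/O_C\simeq\omega_D\simeq O_D$. This proves the first claim.

The fiber of $\phi_1$ over $\beta(D)$ consists of the subschemes $D'\supset D$ with one more point. Suppose $D$ is curvilinear. If $D'$ is not curvilinear at $p$, then $\cI_{D'}=\cI_D\cap\cI_p^2$, so there are finitely many such $D'$. If $\beta(D)\in J$, we can choose $D\subset C^{sm}$, and then there are none. The set in question is therefore quasi-finite over $\oJ'-J$.
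\end{proof}

\section{Proof of Proposition~\ref{pp:amplitude}}\label{sc:amplitude}
In this section, we work with the whole family $\Heck^i\to B$. The map $\phi_2$ need not be flat. We show that its Tor-dimension is at most one outside the preimage of a subset of codimension three in $B\times\oJ$.

For a rank one torsion-free sheaf $F$ on $C$, let $\tr(F)\subset O_C$ be the image of $F\otimes F^\vee\to O_C$. Set
\[\Omega:=\{(E,F)\in B\times\oJ:\length(O_C/(\cI_E+\tr(F)))\le1\}.\]
This set is open, since the formation of $\cF^\vee$ commutes with base change.

\begin{lemma}\label{lm:Omega}
The complement of $\Omega$ has codimension at least three.
\end{lemma}
\begin{proof}
Suppose $(E,F)\notin\Omega$. Then $F\notin J$, and $E$ passes through a singular point. The pairs with $F\notin\oJ'$ therefore have codimension at least three. If $F=\beta(D)\in\oJ'-J$ with $D$ curvilinear, then $\tr(F)\supset\cI_D$. Hence $E$ contains one of the finitely many length two subschemes of $D$, which is a condition of codimension two on $E$.
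\end{proof}

\begin{lemma}\label{lm:fibers}
The fibers of $\phi_2:(q,\phi_1)^{-1}(\Omega)\to\oJ$ have dimension at most $\dim B+1$.
\end{lemma}
\begin{proof}
Fix $F_2$ and set $F':=F_2(-ip_0)$. A point of the fiber is a pair $(E,F_1)$ with $F'\subset F_1\subset F'(E)$. Let $F\subset F_1$ be the subsheaf that equals $F_1$ at the singular points and $F'$ elsewhere. Given $E$ and $F$, there are finitely many possibilities for $F_1$, so it suffices to count the pairs $(E,F)$. Note that $\tr(F)=\tr(F_1)$.

Set $j:=\length(F/F')\le e$. The module $F/F'$ lives on the curvilinear scheme $E$, so its annihilator has colength $j-\delta$ for some $\delta\ge0$. Here $\delta=0$ if the module is cyclic. Fix $j$ and $\delta$, and let $\Sigma$ be the constructible set of sheaves $F\supset F'$ that occur. For $F\in\Sigma$, the divisors $E$ that kill $F/F'$ have codimension $j-\delta$ in $B$. It is therefore enough to prove
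\begin{equation}\label{eq:Sigma}
\dim\Sigma\le j+1-\delta.
\end{equation}

Choose $N$ so large that, for $F=F'$ and all $F\in\Sigma$, the sheaf $F^\vee(Np_0)$ is globally generated and has no higher cohomology. Set $h:=\dim\Hom(F',O(Np_0))$, so that $\dim\Hom(F,O(Np_0))=h-j$. A non-zero map $v:F\to O(Np_0)$ identifies $F'\subset F$ with $\cI_{D'}(Np_0)\subset\cI_D(Np_0)$ for some subschemes $D\subset D'$. Call $(F,v)$ \emph{good} if there is $E\in B$ with
\[\cI_E\cI_D\subset\cI_{D'}\qquad\text{and}\qquad\length(D\cap E)\le1.\]
Take a pair $(E,F)$ as above. As $v$ varies, the ideals $\cI_D$ generate $\tr(F)$. The ideals of each local ring of $E$ are totally ordered, so $\cI_DO_E=\tr(F)O_E$ for general $v$. Hence $(F,v)$ is good for general $v$, and the good pairs form a constructible set of dimension $\dim\Sigma+h-j$.

To prove \eqref{eq:Sigma}, we show that the map $(F,v)\mapsto v|_{F'}$ from the set of good pairs has fibers of dimension at most $1-\delta$. Along such a fiber, $D'$ is fixed, and $(F,v)$ is determined by $D$. We may also fix the lengths of the local parts $D_p$. If $D_p\ne D'_p$, then $p\in E$. So there is at most one point $p$ at which $D_p$ is neither empty nor equal to $D'_p$. At all other points, $\cI_D/\cI_{D'}$ is cyclic. If there is no such $p$, then $D$ is unique and $\delta=0$.

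Suppose $p$ exists, and let $m=\length D_p$. Pick one good pair in the fiber, with its divisor $E$. Since $D\cap E$ is the reduced point $p$, there are formal coordinates $(x,t)$ on the ambient plane such that $t$ is an equation of $E$ and the ideal of $D_p$ is $I=(x,t^m)$. The module $I/tI$ has a cyclic submodule of colength one, so $\delta\le1$. Moreover, $xt$ vanishes on $D'_p$.

For any other good pair in the fiber, $D_p$ is therefore a curvilinear subscheme of length $m$ of the node $xt=0$. If $m=1$, it is unique. If $m\ge2$, its ideal is of the form
\[(x-st^{m-1},t^m)\qquad\text{or}\qquad(t-sx^{m-1},x^m)\qquad(s\in\kkk).\]
Thus the fiber has dimension at most one. When $s\ne0$, these ideals are principal modulo $xt$, which forces $\delta=0$. So for $\delta=1$ the fiber is finite.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pp:amplitude}]
The second Grassmann bundle is smooth over $\oJ$ of relative dimension $\dim B+i(d-i)$. On it, $O_{\Heck^i}$ is locally resolved by a Koszul complex of length $i(d-i)$. Restrict this complex to the fiber over a point of $\oJ$. By Lemma~\ref{lm:fibers}, at points lying over $\Omega$ the equations generate an ideal of depth at least $i(d-i)-1$. The homology of the restricted complex therefore vanishes in degrees greater than one. Hence $\phi_2$ has Tor-dimension at most one on $(q,\phi_1)^{-1}(\Omega)$.

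Consider $\cK:=R(q,\phi_1)_*L\phi_2^*M$ on $B\times\oJ$. By Lemma~\ref{lm:refl}\eqref{refl2} and Lemma~\ref{lm:lci}, over $\Omega$ we have $H^k(\cK)=R^k(q,\phi_1)_*\phi_2^*M$, and $H^0(\cK)$ is torsion-free. For $k\ge1$, the fibers of $(q,\phi_1)$ have dimension at least $k$ only over a set of codimension at least $k+1$, again by Lemma~\ref{lm:lci}. Together with Lemma~\ref{lm:Omega}, this shows that $H^1(\cK)$ is supported in codimension at least two. It also shows that $H^k(\cK)$ for $k\ne0,1$ and the torsion of $H^0(\cK)$ are supported in codimension at least three.

Since $q$ is flat, $T_i(M)$ is the derived restriction of $\cK$ to $\ell\times\oJ$. Given finitely many coherent sheaves on $B\times\oJ$, a general $\ell\times\oJ$ is Tor-independent of them and meets their supports properly. We apply this to the sheaves $H^k(\cK)$, to the torsion of $H^0(\cK)$, to its torsion-free quotient, and to the cokernel of an embedding of this quotient into a vector bundle. Then restriction commutes with taking cohomology and with taking the torsion of $H^0$. As $\dim(\ell\times\oJ)=g+1$, the proposition follows.
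\end{proof}

\section{Proof of Proposition~\ref{pp:numerical}}\label{sc:numerical}
By the Lefschetz principle, we may assume $\kkk=\mathbb C$ and use singular cohomology with rational coefficients. Let $\eta\in H^2(\ell)$ be the class of a point, so that $H^\bullet(\ell\times\oJ)=H^\bullet(\oJ)[\eta]/(\eta^2)$. Set $\theta:=c_1(\Theta)$. Call a class of perfect complexes on $\oJ$ \emph{negligible} if its Chern character lies in $H^0(\oJ)$.

\subsection{A Chern character computation}
The second embedding realizes $\Heck^i_\ell$ inside the bundle $\varpi:\Gr\to\ell\times\oJ$ of $i$-dimensional subspaces of
\[V:=(\pi\times\mathrm{id})_*(\cF\otimes A')\]
for a certain line bundle $A'$ on $C$. Let $S\subset\varpi^*V$ be the tautological subbundle. For reduced $E\in\ell$, the restriction of $V$ to $\{E\}\times\oJ$ is the sum of the line bundles $\cF|_{\{c\}\times\oJ}$, $c\in E$. These are algebraically trivial. Therefore,
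\[\ch_k(V)=\eta\,v_k\quad(k\ge1),\qquad v_k\in H^{2k-2}(\oJ),\]
and $\ch R\Gamma(C,\cF\otimes A')=d+\sum v_k$. Changing $A'$ changes the last class by a constant. So the classes $v_k$ with $k\ge2$ do not depend on $A'$, and $v_2=-\theta$.

Let $y_1,\dots,y_d$ be the Chern roots of $V$. Since $\eta^2=0$, a symmetric power series in the $y_a$ equals a constant plus a linear combination of the classes $\eta v_k$. For $0\le i\le d$, let $\xi_i(n)\in H^{>0}(\oJ)$ be the part of positive degree in the coefficient of $\eta$ in
\begin{equation}\label{eq:character}
\sum_{|I|=i}\exp\Bigl(-n\sum_{a\in I}y_a\Bigr)\qquad(I\subset\{1,\dots,d\}).
\end{equation}
It does not depend on $A'$. We have $\xi_0(n)=\xi_d(n)=0$ and $\xi_i(0)=0$.

\begin{lemma}\label{lm:ch}
For the correspondence $\Heck^i_\ell$, there are numbers $c_i(n)$ such that
\[\ch(R\phi_{2,*}\phi_1^*\Theta^n)=\exp(n\theta)\,(c_i(n)+\xi_i(n)).\]
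\end{lemma}
\begin{proof}
We first compare the two pull-backs of $\Theta$. On $C\times\Heck^i_\ell$, the bundle $S$ defines a universal overmodule $\cG\supset(\mathrm{id}\times\phi_2)^*\cF(-ip_0)$. We have $\cG\simeq(\mathrm{id}\times\phi_1)^*\cF\otimes N$, where $N$ is the restriction of $\cG$ to $\{p_0\}\times\Heck^i_\ell$. Taking determinants of cohomology, we find
\[\phi_1^*\Theta\simeq\phi_2^*\Theta\otimes(\det S)^{-1}\otimes N^{1-g}.\]
Near the reduced divisor $\pi(p_0)\in\ell$, the scheme $\Heck^i_\ell$ is the product of $\oJ$ and a curve \'etale over $\ell$. The line bundle $N$ has a canonical section, whose divisor consists of some of the copies of $\oJ$ lying over $\pi(p_0)$. On these copies, $N$ is trivial and $\det S$ is algebraically trivial. Omitting the factor $N^{1-g}$ therefore changes $\Theta^{-n}\otimes R\phi_{2,*}\phi_1^*\Theta^n$ by a negligible class. It remains to compute $R\phi_{2,*}(\det S)^{-n}$.

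For $m\gg0$, there is a section $x$ of $(\pi_*O_C)(m)$ that generates the algebra $O_E$ for a general $E\in\ell$ and for each of the finitely many non-reduced $E\in\ell$. It induces a vertical vector field on $\Gr$ twisted by $O_\ell(m)$. The Koszul complex $\cK$ of this vector field has terms $\Omega^k_\varpi\otimes O_\ell(-mk)$. The augmentation $\cK\to O_{\Heck^i_\ell}$ is a quasi-isomorphism except over finitely many reduced divisors. Let $\cK'$ be its cone.

We claim that $\cK'$ makes a negligible contribution. Let $E$ be one of the exceptional divisors. Over an \'etale neighborhood $\ell'$ of $E$, the cover $\pi$ splits. Then $V$ is a sum of $d$ line bundles, on which $x$ acts by functions on $\ell'$. Thus $R\varpi_*(\cK'\otimes(\det S)^{-n})$ is a pull-back under the flat map $\ell'\times\oJ\to\ell'\times B\gm^d$ given by these line bundles. Its cohomology sheaves near $E$ consequently have finite filtrations whose factors are line bundles on $\{E\}\times\oJ$ associated with characters of $\gm^d$. These factors are perfect complexes, and their direct images on $\oJ$ are algebraically trivial line bundles. This proves the claim.

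Next, the Chern character of $R\varpi_*(\Omega^k_\varpi\otimes(\det S)^{-n})$ is a symmetric power series in the $y_a$. Twisting by $O_\ell(-mk)$ changes it by a constant multiple of $\eta$, which is again negligible. We are left with
\[\sum_k(-1)^k\,R\varpi_*(\Omega^k_\varpi\otimes(\det S)^{-n}).\]
By the fixed point formula on the Grassmannian, its Chern character is \eqref{eq:character}. Applying the Riemann-Roch theorem to $\ell\times\oJ\to\oJ$ completes the proof.
\end{proof}

\subsection{Averaging}
\begin{lemma}\label{lm:average}
$\sum_{i=1}^{d-1}w_i\,\xi_i(n)=-n^2\theta$.
\end{lemma}
\begin{proof}
Define polynomials $\kappa_k(u)$ by
\[K(u,y):=\log(1-u+u\exp y)=\sum_{k\ge1}\kappa_k(u)\frac{y^k}{k!}.\]
The identity $\partial_yK-u=u(1-u)\partial_uK$ gives $\kappa_k=u(1-u)\kappa_{k-1}'$ for $k\ge2$. Since $\eta^2=0$,
\[\prod_{a=1}^d(1-u+u\exp(-ny_a))=1+\eta\sum_{k\ge1}\kappa_k(u)(-n)^kv_k.\]
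Expand the product and take the part of positive degree in the coefficient of $\eta$. After division by $u(1-u)$, we obtain
\[\sum_{i=1}^{d-1}u^{i-1}(1-u)^{d-i-1}\xi_i(n)=\sum_{k\ge2}\kappa_{k-1}'(u)(-n)^kv_k.\]
Now integrate over $0\le u\le1$. As $K(1,y)-K(0,y)=y$, only the term with $k=2$ survives on the right. It equals $n^2v_2=-n^2\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pp:numerical}]
By the Riemann-Roch theorem of \cite{BFM}, there is a homology class $\tau(M)$ such that $\chi(M\otimes^LW)=\langle\ch W,\tau(M)\rangle$ for every perfect complex $W$. In particular, $\chi_M(n)=\langle\exp(n\theta),\tau(M)\rangle$. By \eqref{eq:adj} and Lemmas~\ref{lm:ch} and~\ref{lm:average},
\[\sum w_i\,\chi_{h_i(M)}(n)=c(n)\chi_M(n)-n^2\chi_M'(n),\]
where $c(n)=\sum w_ic_i(n)$ does not depend on $M$. The left-hand side is a polynomial of degree at most $g$. Taking $M$ of length one, we see that $c(n)$ is a polynomial. Taking $M=O_\oJ$, we see that $c(n)-gn$ is constant.
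\end{proof}

\section{Hecke eigensheaves}\label{sc:eigen}
In this section, degree and stability refer to an arbitrary ample line bundle $H$. We use the notation of Section~\ref{sc:elementary}.

\begin{proposition}\label{pp:eigen}
Let $M$ be a stable reflexive sheaf of degree zero on $\oJ$ with $\deg h_1(M)=0$. There is a rank one torsion-free sheaf $G$ on $C$ such that:
\begin{enumerate}
\item\label{eigen1} $a^*M\simeq G\boxtimes M$ on $C\times J^\circ$ for a dense open subset $J^\circ\subset J$;
\item\label{eigen2} $\deg G\le0$;
\item\label{eigen3} if $\deg G=0$, then $M\simeq\oP_{G^\vee}$.
\end{enumerate}
\end{proposition}

\subsection{The eigenvalue}
\begin{lemma}\label{lm:eigen}
Let $M$ be as in Proposition~\ref{pp:eigen}. There are a rank one torsion-free sheaf $G$ on $C$, a big open subset $U\subset\oJ$, and a morphism
\[\varepsilon:\gamma^*G\otimes\phi_1^*M\to\phi_2^*M\]
on $\phi_1^{-1}(U)\cup\gamma^{-1}(C^{sm})$ that is invertible on $C^{sm}\times\oJ$ and on $C\times(U\cap J)$.
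\end{lemma}
\begin{proof}
Consider the sheaf $\cH':=H^0(R(\gamma,\phi_1)_*L\phi_2^*M)$ on $C\times\oJ$, and let $\cH$ be its quotient by torsion. The direct image of $\cH'$ under the finite map $\pi\times\mathrm{id}$ is $H^0(T_1(M))$. By Proposition~\ref{pp:amplitude}, $\cH'=\cH$ over a big open subset of $\oJ$. By Corollary~\ref{co:ineq}, $\deg Rp_{2,*}\cH=0$.

For $c\in C^{sm}$, the sheaf $\cH_c=t_c^*M$ is stable and reflexive of degree zero. By Lemma~\ref{lm:positivity}, it is a quotient of a fixed semistable sheaf of degree zero. It is therefore the reflexive hull of one of the Jordan-H\"older factors of that sheaf. Hence some stable reflexive sheaf $M_0$ is isomorphic to $\cH_c$ for infinitely many $c$. By semicontinuity, $\Hom(M_0,\cH_c)\ne0$ for all $c\in C^{sm}$, so all these sheaves are isomorphic to $\cH_{p_0}=M$. The one-dimensional spaces $\Hom(M,\cH_c)$ now form a line bundle $\Lambda$ on $C^{sm}$, and evaluation gives
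\[\Lambda\boxtimes M\simeq\cH|_{C^{sm}\times\oJ}.\]

As $\cH$ is coherent and torsion-free, $\Lambda$ has torsion-free extensions $G^-\subset G^+$ to $C$ such that
\[G^-\boxtimes M\subset\cH\subset G^+\boxtimes M.\]
Set $W:=H^0(C,G^+/G^-)$. The direct image of $\cH/(G^-\boxtimes M)$ on $\oJ$ is a subsheaf of $W\otimes M$. Its degree is $\deg Rp_{2,*}\cH-\chi(G^-)\deg M=0$. By Lemma~\ref{lm:sub}, it coincides on a big open subset with $W'\otimes M$ for a subspace $W'\subset W$. The subsheaf is stable under the action of $O_C$, and hence so is $W'$. Thus $W'$ defines a sheaf $G$ between $G^-$ and $G^+$.

We conclude that $\cH'=G\boxtimes M$ on $C^{sm}\times\oJ$ and on $C\times U$ for a big open $U$. The natural map $\cH'\to(\gamma,\phi_1)_*\phi_2^*M$ gives $\varepsilon$ by adjunction. It is invertible on the stated sets, because there $(\gamma,\phi_1)$ is an isomorphism and $\phi_2$ is flat.
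\end{proof}

For $c\in C^{sm}$, the lemma provides an isomorphism $\varepsilon_c:G_c\otimes M\to t_c^*M$, where $G_c$ is the fiber of $G$ at $c$.

\begin{lemma}\label{lm:commute}
The two isomorphisms $G_c\otimes G_{c'}\otimes M\to t_c^*t_{c'}^*M$ obtained by composing $\varepsilon_c$ and $\varepsilon_{c'}$ in either order coincide, as families over $C^{sm}\times C^{sm}$.
\end{lemma}
\begin{proof}
Since $\End(M)=\kkk$, they differ by an invertible function $\zeta(c,c')$. As $\varepsilon_{p_0}$ is a scalar, $\zeta(c,p_0)=\zeta(p_0,c')=1$. An invertible function on a product of varieties is a product of functions on the factors (\cite{Ros}). Hence $\zeta=1$.
\end{proof}

\subsection{Reconstruction from the eigenvalue}
We recover $M$ from $G$ by iterating $\varepsilon$ along flags. This imitates the way in which an automorphic sheaf is recovered from its eigenvalue; compare \cite{Dr} and \cite[Section~4.5]{Ar2}.

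\begin{proof}[Proof of Proposition~\ref{pp:eigen}]
Claim \eqref{eigen1} is contained in Lemma~\ref{lm:eigen}. Take $n\gg0$, and consider the maps
\[f_k:J\times\Flag^n\to\oJ:(L,D_\bullet)\mapsto L\otimes\beta(D_k)\qquad(0\le k\le n).\]
They are flat. Indeed, $\Flag^k$ is open in the base change of $\phi_1:\Heck\to\oJ$ along $\beta\circ\psi:\Flag^{k-1}\to\oJ'$. So $\Flag^k\to\Flag^{k-1}$ is flat by Lemma~\ref{lm:flat}, and it remains to use Lemma~\ref{lm:Abel} and the flatness of $\psi$.

The $k$-th step of the flag defines a map $J\times\Flag^n\to\Heck$. Its compositions with $\phi_1$, $\phi_2$, and $\gamma$ are $f_{k-1}$, $f_k$, and the $k$-th component of $\sigma$. Composing the $n$ pull-backs of $\varepsilon$, we get a morphism
\[\sigma^*G^{\boxtimes n}\otimes f_0^*M\to f_n^*M\]
on the big open subset $\bigcap_kf_k^{-1}(U)$. By Lemma~\ref{lm:refl}\eqref{refl3}, it extends to $J\times\Flag^n$. The extension is invertible wherever $D_n\subset C^{sm}$. Restrict it to $L=O_C$, and choose a non-zero vector in the fiber of $M$ at this point. We obtain a morphism
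\[s:\sigma^*G^{\boxtimes n}\to\psi^*\beta^*M\]
on $\Flag^n$ that is non-zero on the dense open subset where $D_n$ consists of distinct smooth points. On this subset, $s$ is $S_n$-equivariant by Lemma~\ref{lm:commute}. Its target locally embeds into a vector bundle, so $s$ is equivariant everywhere.

Write $G=F^\vee(kp_0)$ with $F\in\oJ$ and $k=\deg G$. Apply $\psi_*$ to $s$ and pass to anti-invariants. By Lemma~\ref{lm:formula}, this gives a morphism
\[\beta^*\oP_F\otimes O(k\Delta)\to\beta^*M\]
on $\Hilb^n_{cl}$. It is non-zero, because $\psi$ is generically an $S_n$-torsor. By Lemma~\ref{lm:refl}\eqref{refl3}, it extends to $\Hilb^n$. Thus we have a non-zero morphism
\[\oP_F\to\beta_*(\beta^*M\otimes O(-k\Delta)).\]
Since $\beta$ is a projective bundle, the target vanishes for $k>0$, which proves \eqref{eigen2}. For $k=0$, the target is $M$. Both $\oP_F$ and $M$ are stable reflexive sheaves of degree zero, so they are isomorphic. This proves \eqref{eigen3}.
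\end{proof}

\section{Autoduality}\label{sc:auto}
The equivalence $\FF$ takes the skyscraper sheaf at $F$ to $\oP_F$. Hence the transforms of sheaves of length $r$ are exactly the iterated extensions of $r$ sheaves of the form $\oP_F$. Each $\oP_F$ is stable and deforms to $O_\oJ$. This proves that \eqref{A1} implies \eqref{A2} and \eqref{A3} in Theorem~\ref{th:moduli}, as well as the `if' part of Theorem~\ref{th:BG}\eqref{B2}.

\subsection{The theta polarization}
\begin{proof}[Proof of Theorem~\ref{th:BG}\eqref{B2}]
Suppose $b_1=b_2=0$. Assume first that $M$ is stable and reflexive. By Serre duality and Lemma~\ref{lm:refl}\eqref{refl1}, dualizing a torsion-free sheaf changes the sign of $b_1$, and dualizing a reflexive sheaf preserves $b_2$. Therefore, $M^\vee$ is also stable with $b_1=b_2=0$. By \eqref{eq:BG} and Corollary~\ref{co:ineq},
\[\deg h_1(M)=\deg h_1(M^\vee)=0.\]
Let $G$ and $G'$ be the sheaves attached to $M$ and $M^\vee$ by Proposition~\ref{pp:eigen}. As $a$ is flat, $a^*(M^\vee)=(a^*M)^\vee$. Restricting to $C\times\{L\}$ for general $L\in J$, we find that $(G')^{\oplus b_0}\simeq(G^\vee)^{\oplus b_0}$. Since $C$ is Gorenstein, $\deg G'=-\deg G$. Both degrees are non-positive, so they vanish, and $M\simeq\oP_{G^\vee}$.

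In general, let $M_j$ be the Jordan-H\"older factors of $M$. We have
\[b_2(M_j)\le b_2(M_j^{\vee\vee})\le0\qquad\text{and}\qquad\sum b_2(M_j)=0,\]
so all these inequalities are equalities. Hence $M_j^{\vee\vee}\simeq\oP_{F_j}$, and the sheaves $M_j^{\vee\vee}/M_j$ are supported on a closed set $Z$ of codimension at least three.

Thus $M|_{\oJ-Z}$ is an iterated extension of the sheaves $\oP_{F_j}$. If $N'$ is maximal Cohen-Macaulay, its local cohomology sheaves along $Z$ vanish in degrees at most two. So for any coherent $N''$, the group $\Ext^1(N'',N')$ does not change when $Z$ is removed. By induction, $M|_{\oJ-Z}$ is the restriction of an iterated extension of the $\oP_{F_j}$ on $\oJ$. This extension is reflexive, and so it equals $M^{\vee\vee}$.
\end{proof}

The implication \eqref{A2}$\Rightarrow$\eqref{A1} of Theorem~\ref{th:moduli} follows. Indeed, $M^{\vee\vee}\simeq\FF(N)$ has the same Hilbert polynomial as $M$, so $M=M^{\vee\vee}$.

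\subsection{Arbitrary polarizations}
We now compute degrees with respect to $H$.

\begin{lemma}\label{lm:h1}
\begin{enumerate}
\item $h_1(O_\oJ)$ has rank $1-g$ and degree zero.
\item If $Q$ is a coherent sheaf supported in codimension at least two, then $h_1(Q)$ has rank zero and non-negative degree.
\end{enumerate}
\end{lemma}
\begin{proof}
The involution $(F_1,F_2,f)\mapsto(F_2^\vee,F_1^\vee,f^\vee)$ of $\Heck$ shows that $h_1(O_\oJ)\simeq\nu^*R\phi_{2,*}O$. This class is negligible by Lemma~\ref{lm:ch} with $n=0$, so its degree is zero. Its rank is $\chi(O_C)$, because $\phi_1^{-1}(J)=C\times J$.

For the second claim, it suffices to work over the big open subset $\oJ'$. By Lemma~\ref{lm:flat}, the set $\phi_1^{-1}(\oJ')\cap\phi_2^{-1}(\supp Q)$ has dimension at most $g-1$. At the generic point of a component of dimension $g-1$, the complex $L\phi_2^*Q$ is computed by a Koszul complex whose homology has finite length. The Euler characteristic of such a complex is non-negative (\cite[Chapter~IV.A]{Serre}). Hence, modulo sheaves of smaller dimension, the class of $L\phi_2^*Q$ on $\phi_1^{-1}(\oJ')$ is an effective cycle of dimension $g-1$. The same then holds for its direct image.
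\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:moduli}]
Let us prove \eqref{A3}$\Rightarrow$\eqref{A1}. By \eqref{eq:adj}, the rank and the degree of $h_1(M)$ depend only on the numerical class of $M$. By Lemma~\ref{lm:h1}, they equal $r(1-g)$ and $0$. Let $M_j$ be the Jordan-H\"older factors of $M$, and set $R_j:=M_j^{\vee\vee}$ and $Q:=\bigoplus R_j/M_j$. Then
\[\sum_j\deg h_1(R_j)=\deg h_1(M)+\deg h_1(Q)\ge0.\]
Each term on the left is non-positive by Corollary~\ref{co:ineq}, so all of them vanish. Proposition~\ref{pp:eigen} now attaches to $R_j$ a sheaf $G_j$ with $\deg G_j\le0$. By part \eqref{eigen1} of that proposition, $\rk h_1(R_j)=\chi(G_j)\rk R_j$. Therefore,
\[\sum_j(1-g+\deg G_j)\rk R_j=r(1-g).\]
It follows that $\deg G_j=0$ and $R_j\simeq\oP_{G_j^\vee}$ for all $j$. Comparing Hilbert polynomials, we get $Q=0$. Thus $M$ is an iterated extension of the sheaves $\oP_{G_j^\vee}$, as required.

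It remains to compare the stacks. Let $Z$ be a scheme of finite type. The kernel $\oP$ defines a functor $\FF_Z$ on $D^-_{coh}(\oJ\times Z)$. By \cite[Proposition~7.1]{Ar2} and the symmetry of $\oP$, the kernels $\oP$ and $\oP^\vee[g]$ are mutually inverse, so $\FF_Z$ is an equivalence. Both $\FF_Z$ and its inverse commute with derived base change in $Z$. An object of $D^-_{coh}(\oJ\times Z)$ is a $Z$-flat sheaf if and only if its derived restrictions to all closed fibers are sheaves. Hence $\FF_Z$ identifies flat families of length $r$ sheaves with flat families of sheaves satisfying \eqref{A1}, functorially in $Z$.
\end{proof}

\section{Reducible curves}\label{sc:reducible}
Let $Y=Y_1\cup Y_2$ and $X$ be as in Theorem~\ref{th:reducible}. Thus $X$ parametrizes rank one torsion-free sheaves on $Y$ with Euler characteristic $-1$ whose maximal torsion-free quotients on $Y_1$ and on $Y_2$ have non-negative Euler characteristic. By \cite[Theorem~A]{MRV0}, $X$ is a connected reduced local complete intersection in which line bundles are dense. Its components $X_0$, $X_+$, $X_-$ correspond to the multidegrees $(0,0)$, $(1,-1)$, $(-1,1)$. Let $J_Y\simeq\gm^2$ be the group of line bundles of multidegree $(0,0)$.

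Set $R:=\kkk[[s]]$ and $K:=\kkk((s))$, and let $Z$ be one of $Y$, $J_Y\times Y$, and $X$. A \emph{model} of a line bundle on $Z_K$ is an $R$-flat coherent extension to $Z_R$ with torsion-free special fiber. Since $Z_R$ is reduced and Gorenstein, models are the same as reflexive extensions. A reflexive extension is determined by its lattices at the generic points of the special fiber, and these lattices can be prescribed arbitrarily. At each generic point, any two lattices differ by a power of $s$. For $Z=Y$ or $X$, two models are isomorphic if and only if their lattices differ by a common power of $s$.

\begin{proof}[Proof of Theorem~\ref{th:reducible}]
Let $L\in J_Y(K)$ be obtained by gluing the trivial bundles on $Y_1$ and $Y_2$ with the constants $(s,1,1)$ at the three nodes. A change of lattices replaces these constants by $(s^{k+1},s^k,s^k)$. The special fiber of the model is invertible at the nodes where the constant is a unit. At the other nodes, it locally splits into sheaves on the two branches. So the special fiber is simple exactly for $k=0$ and $k=-1$. Thus the $K$-point $L$ of $\oPic^0(Y)$ has exactly two extensions to an $R$-point, and so does $L^{-1}$. We shall construct four extensions of the line bundle $P_L:=\rho(L)$.

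Choose line bundles $N_+$ and $N_-$ of multidegrees $(1,0)$ and $(0,1)$, and consider the Abel maps
\[a_\pm:J_Y\times Y\to X:(N,y)\mapsto N\otimes N_\pm\otimes\cI_y.\]
They do take values in $X$, and they are smooth by the proof of Lemma~\ref{lm:Abel}. The map $a_\pm$ sends the two components of its source to $X_0$ and $X_\pm$. Up to a constant line and a convention on signs, the fiber of $P_L$ at $F$ is $\detrg(F\otimes L)\otimes\detrg(F)^{-1}$. As $\Pic(\gm^2)=0$, it follows that $a_\pm^*P_L$ is the pull-back of $L$ or $L^{-1}$ from $Y_K$.

Let $\cG$ be a model of $P_L$. By smoothness, $a_\pm^*\cG$ is a model too. Being determined by its two lattices, it is the pull-back of a model $\cG_\pm$ on $Y_R$. Fix the lattice of $\cG$ along $X_0$. Then $\cG_\pm$ depends only on the lattice along $X_\pm$, and it has simple special fiber for exactly two choices of this lattice. We obtain four non-isomorphic models $\cG$ for which both $\cG_+$ and $\cG_-$ have simple special fiber.

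For each of them, the special fiber of $\cG$ is simple. Indeed, an endomorphism acts by a constant at the generic point of each of the three projective components of $X$. Pulling back by $a_+$ and $a_-$ shows that the three constants agree.

Thus $P_L$ has at least four extensions to an $R$-point of $\oPic^0(X)$. If all four special fibers were in the image of the open embedding $\rho$, then $L$ would have four extensions as well. Hence one of them lies outside this image. It is a limit of line bundles in $\Pic^0(X)$ by construction.
\end{proof}

\end{document}
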